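\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bbh}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\pN}{\mathsf{N}}
\newcommand{\pS}{\mathsf{S}}
\newcommand{\pE}{\mathsf{E}}
\newcommand{\pW}{\mathsf{W}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}

\title{Volume of the modular links of real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

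\begin{document}
\maketitle

\begin{abstract}
We show that the complement of the modular link formed by the ideal classes of a real quadratic field has hyperbolic volume comparable to the length of the link. There are at most $O(\log\log X)$ exceptional discriminants up to $X$, and none if there are no Siegel zeros.
\end{abstract}

\section{Introduction}

The unit tangent bundle $T^1\Sigma$ of the modular surface $\Sigma$ is the complement of a trefoil knot, and a finite union $\Lambda$ of closed orbits of its geodesic flow is called a \emph{modular link}. Ghys showed in \cite{Gh} that these are the Lorenz links. By the work of Foulon and Hasselblatt \cite{FH}, the complement $T^1\Sigma\setminus\Lambda$ is hyperbolic. Denote its volume by $\Vol(\Lambda)$ and the total length of the orbits by $\ell(\Lambda)$. Bergeron, Pinsky and Silberman showed in \cite{BePS} that the volume grows at most linearly in the length, and that it stays bounded for some links of unbounded length.

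The modular links of most interest in number theory are those of quadratic fields. Let $d>1$ be a fundamental discriminant and $\chi_d$ its quadratic character. Each narrow ideal class of $\Q(\sqrt d)$ gives a closed orbit, and these orbits form a link $\Lambda_d$. (See \S\ref{sec:estimate} for the definition.) The class number formula gives
\begin{equation}\label{eqn:class_number}
\ell(\Lambda_d)=2\sqrt d\,L(1,\chi_d).
\end{equation}
Duke showed in \cite{Du} that these geodesics become equidistributed. Brandts, Pinsky and Silberman computed $\Vol(\Lambda_d)$ for about six hundred fields in \cite{BrPS} and found strong numerical evidence that it grows linearly in $\ell(\Lambda_d)$.

The difficulty is the lower bound. Rodr\'iguez-Migueles gave a combinatorial lower bound for complements of closed geodesics in \cite{RM}. Hui, Ibarra and Rodr\'iguez-Migueles bounded the volume of a modular link below, in \cite{HIR}, by a linear function of the number of distinct exponents in its code words. For $\Lambda_d$ this number is only $O(d^{1/4})$, since each exponent lies within $2$ of $\sqrt d/a$ for some positive integer $a$. Cremaschi, Krifka, Mart\'inez-Granado and Vargas Pallete gave a lower bound in terms of length for random geodesics on closed surfaces in \cite{CKMV}, and raised the problem of finding a lower bound for the links $\Lambda_d$.

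The notation $f\ll g$ means that $|f|\leqslant Cg$ for an absolute constant $C$, and $f\asymp g$ means that $f\ll g\ll f$.

\begin{thm}\label{thm:main}
There is a set $\mathcal E$, with $O(\log\log X)$ elements up to $X$, such that every fundamental discriminant $d>1$ outside $\mathcal E$ satisfies
\begin{equation}\label{eqn:main}
\Vol(\Lambda_d)\asymp\ell(\Lambda_d).
\end{equation}
If there are no Siegel zeros, in particular under the generalized Riemann hypothesis, $\mathcal E$ can be taken empty. Without any hypothesis or exception, $\Vol(\Lambda_d)=d^{1/2+o(1)}$ as $d\to\infty$.
\end{thm}

Theorem \ref{thm:main} gives the order of growth observed in \cite{BrPS}. We do not prove that the ratio of volume to length converges, as the experiments also suggest, and we cannot remove $\mathcal E$ unconditionally.

The upper bound in \eqref{eqn:main} is the following known result.

\begin{thm}[Bergeron--Pinsky--Silberman, \cite{BePS}]\label{thm:upper}
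Every modular link satisfies $\Vol(\Lambda)\ll\ell(\Lambda)$.
\end{thm}

Our lower bound also applies to sublinks. Let $\eta_d$ be the maximum of $1$ and the numbers $1/((1-\beta)\log d)$, where $\beta$ runs over the zeros of $L(s,\chi_d)$ in $(0,1)$. The absence of Siegel zeros means that $\eta_d$ is bounded.

\begin{thm}\label{thm:sublink}
Let $d$ be a sufficiently large fundamental discriminant. If $\Lambda$ is a sublink of $\Lambda_d$ with $\ell(\Lambda)=\vartheta\,\ell(\Lambda_d)$ and $\vartheta\geqslant d^{-1/200}$, then
$$\Vol(\Lambda)\gg\frac{\ell(\Lambda)}{\log(2\eta_d/\vartheta)}.$$
\end{thm}

For example, if the narrow class number $h^+$ is at most $d^{1/200}$, the theorem applies to each single knot of $\Lambda_d$, with $\vartheta=1/h^+$.

Theorem \ref{thm:main} is the combination of Theorem \ref{thm:upper} with the next statement.

\begin{cor}\label{cor:lower}
We have $\Vol(\Lambda_d)\gg\ell(\Lambda_d)$ for all $d$ outside a sequence $d_1<d_2<\cdots$ with $d_{j+1}>d_j^2$, and for all $d$ if $\eta_d$ is bounded. In any case $\Vol(\Lambda_d)\geqslant\ell(\Lambda_d)/\log d=d^{1/2+o(1)}$ for $d$ sufficiently large.
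\end{cor}

The proof of Theorem \ref{thm:sublink} uses a thick-thin decomposition whose threshold depends on the length $L$ of the geodesics, with a separate count in each part. Shen and Wang used a similar decomposition in \cite{SW} to bound self-intersection numbers; see also \cite{BPV}. Ours is defined by the distance between the strands of the link, in place of the injectivity radius, with a threshold that is a small multiple of $L^{-1/2}$. Short segments of the thick part each contribute to the volume, and the thin part is bounded by counting pairs of ideals.

\section{Neighborhoods of closed orbits}\label{sec:nbhds}

Let $\Gamma=\mathrm{PSL}_2(\Z)$. We identify $T^1\Sigma$ with $\Gamma\backslash\mathrm{PSL}_2(\R)$, so that the geodesic flow is right multiplication by $a_t=\mathrm{diag}(e^{t/2},e^{-t/2})$. Throughout this section $\Lambda$ is any modular link and $L=\ell(\Lambda)$.

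\subsection{Coordinates near an orbit}

Let $\calg$ be the space of oriented geodesics of $\bbh^2$ and let $P\subset\calg$ be the set of lifts of the orbits in $\Lambda$. The set $P$ is closed and discrete. Geodesics with a common initial point form a \emph{vertical leaf} of $\calg$, and geodesics with a common terminal point form a \emph{horizontal leaf}. Each leaf contains at most one point of $P$, because two axes of a discrete group with a common endpoint coincide.

For $z=\Gamma g$ and $|uv|<1$, give the coordinates $(u,v)$ to the geodesic from $g(u)$ to $g(1/v)$. Let $P_z$ be the set of coordinates of points of $P$. It depends only on $z$, it contains the origin when $z\in\Lambda$, and
\begin{equation}\label{eqn:scaling}
P_{za_t}=\{(e^{-t}u,e^tv):(u,v)\in P_z\}.
\end{equation}
The directions \emph{right} and \emph{up}, in which $u$ and $v$ increase, do not depend on $g$.

A \emph{rectangle} in $\calg$ is the set of geodesics from $I$ to $J$, where $I$ and $J$ are disjoint arcs of $\partial\bbh^2$. A \emph{pinwheel} is a closed rectangle that meets $P$ in exactly four points $\pN,\pS,\pW,\pE$, interior to its top, bottom, left and right sides respectively, with $\pN$ to the left of $\pS$ and $\pW$ lower than $\pE$. See Figure \ref{fig:pinwheel}.

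\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\fill[cyan!20] (0,1.3) rectangle (2,4);
\draw (0,0) rectangle (6,4);
\draw[very thick] (4,0)--(4,4.5) node[above]{$V$};
\draw[very thick] (2,4)--(2,1.3)--(0,1.3);
\draw[very thick] (6,2.6)--(4,2.6);
\draw[dashed] (4,2.6)--(-0.5,2.6) node[left]{$H$};
\draw[dashed] (2,1.3)--(2,-0.5) node[below]{$V'$};
\draw[dashed] (2,1.3)--(6.5,1.3) node[right]{$H'$};
\draw[fill=white] (2,4) circle (2.5pt) node[above=2pt]{$\pN$};
\draw[fill=white] (4,0) circle (2.5pt) node[below=2pt]{$\pS$};
\draw[fill=white] (0,1.3) circle (2.5pt) node[left=2pt]{$\pW$};
\draw[fill=white] (6,2.6) circle (2.5pt) node[right=2pt]{$\pE$};
\fill (4,2.6) circle (2pt) node[above left]{$o$};
\fill (2,2.6) circle (2pt) node[above right]{$o'$};
\node at (1,3.3) {$\mathbf 0$};
\node at (3,1.95) {$\mathbf 1$};
\node at (5,3.3) {$\mathbf 2$};
\node at (5,1.95) {$\mathbf 3$};
\end{tikzpicture}
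\caption{\label{fig:pinwheel}A pinwheel and its four colors.}
\end{figure}

\subsection{Pinwheels and volume}

Pinwheels correspond to hinge tetrahedra in the veering triangulations of Agol and Gu\'eritaud \cite{Ag,Gu}. Hinges are known to bound the volume of once-punctured torus bundles \cite{GF}, and Worden \cite{Wo} found experimentally that they predict volume well in general. The same pattern, called a z-rectangle, appears in lower bounds for binary search trees \cite{LW}. We prove the inequality we need directly, by Gromov's method of bounded cocycles \cite{Gr}. Let $v_3$ be the volume of the regular ideal tetrahedron.

\begin{prop}\label{prop:pinwheel}
If there are $h$ pinwheels that are pairwise inequivalent under $\Gamma$, then $\Vol(\Lambda)\geqslant v_3h/12$.
\end{prop}

We first pass to a closed manifold. As in \cite{Gh}, move the two cone points of $\Sigma$ apart, so that the cusp opens into a funnel. This changes neither the topology of the link nor the cyclic order of the endpoints of its lifts, so the pinwheels persist. Now double the convex core to get a closed orbifold $\Sigma'$, keeping $\Lambda$ in one half only. Each new lift of $\Lambda$ has both endpoints in one gap of the old limit set. The arcs $I,J$ of a pinwheel have their endpoints in that limit set, so no gap meets both, and the pinwheels persist again. They remain inequivalent, since an element taking one old lift to another preserves the old convex hull and belongs to the old group.

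Let $M=T^1\Sigma'\setminus\Lambda$. An incompressible torus cuts $M$ into a copy of $T^1\Sigma\setminus\Lambda$ and a Seifert fibered piece. By \cite{Gr,So}, simplicial volume is additive along such tori, vanishes on Seifert pieces and equals volume divided by $v_3$ on hyperbolic pieces. Hence the simplicial volume of the link exterior, relative to its boundary, is
\begin{equation}\label{eqn:simplicial}
\|M\|=\Vol(\Lambda)/v_3.
\end{equation}

For the rest of this subsection $P$ refers to $\Sigma'$. Let $G=\pi_1(M)$ and let $\call$ be the universal cover of $\calg\setminus P$. There is a $G$-equivariant projection $\pi:\widetilde M\cong\call\times\R\to\call$ whose fibers are the orbits. The plane $\call$ has two transverse foliations. So each leaf is a properly embedded line with two sides, and a vertical leaf meets a horizontal leaf at most once. Lifting the two endpoints of a geodesic to $\R$ gives local coordinates $(\sx,\sy)$ on $\call$, increasing to the right and upwards. They define a covering map onto a strip in $\R^2$ with the lifts of $P$ removed.

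A \emph{puncture} $c$ of $\call$ is a component of the preimage of a small punctured disk about a point of $P$, up to shrinking the disk. Let $\mu_c$ be the deck transformation that turns once counterclockwise around $c$. A leaf of $\call$ projects to a properly embedded line in $\calg\setminus P$, so it meets only finitely many deck translates of a compact set. Therefore the points $\mu_c^k(p)$ lie on one side of the leaf for all large $k>0$, and this side does not depend on $p\in\call$. We say that $c$ lies on that side. If the leaf does not end at $c$, then a whole neighborhood of $c$ lies there.

A point of $\call$ is \emph{generic} if it is on none of the countably many leaves ending at punctures. Let $Z$ be the set of generic points and punctures.

Let $\calr$ be the set of lifts to $\call$ of our $h$ classes of pinwheels, with their four points of $P$ removed. For $R\in\calr$, regard $\pN,\pS,\pW,\pE$ as punctures. Let $V,V',H,H'$ be the leaves through the interior of $R$ that end at $\pS,\pN,\pE,\pW$ respectively, and put $o=V\cap H$ and $o'=V'\cap H$. Let $B$ be the part of $\call$ to the left of $V'$ and above $H'$. Its boundary is a line in the interior of $R$ joining $\pN$ to $\pW$. Give a point of $Z$ the \emph{color}
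$$\begin{array}{ll}
0\ \text{ if it is in }B,&2\ \text{ if it is right of $V$ and above }H,\\
1\ \text{ if it is left of $V$ and not in }B,\qquad&3\ \text{ if it is right of $V$ and below }H.
\end{array}$$

\begin{lemma}\label{lemma:unique}
Given $p_0,p_1,p_2,p_3\in Z$, there is at most one $R\in\calr$ for which every $p_i$ has color $i$.
\end{lemma}

\begin{proof}
Suppose that $R_1$ and $R_2$ both have this property. Replacing each puncture $c$ by $\mu_c^k(p)$, with $p$ generic and $k$ large, we may assume that all $p_i$ are in $\call$.

Suppose that $V_1\neq V_2$. These disjoint leaves both have $p_0,p_1$ on the left and $p_2,p_3$ on the right. So we may assume that $V_2$ is right of $V_1$ and $V_1$ is left of $V_2$. The leaf $H_1$ separates $p_2$ from $p_3$, so it meets the right side of $V_2$. It also meets $V_1$. Hence it crosses $V_2$ at a point right of $V_1$, which is interior to $R_1$. Then $V_2$ crosses the bottom side of $R_1$, and $\sy(\pS_2)<\sy(\pS_1)$. Likewise $\partial B_2$ separates $p_0$ from $p_1$, so it meets the left side of $V_1$. The interior of $R_2$ contains $\partial B_2$ and meets $V_2$, so it meets $V_1$. This gives $\sy(\pS_1)<\sy(\pS_2)$, a contradiction.

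Hence $V_1=V_2$ and $\pS_1=\pS_2=\pS$. The images of $R_1$ and $R_2$ under $(\sx,\sy)$ are Euclidean rectangles with no lift of $P$ in their interiors. If they have the same height, they must have the same left and right sides, and $R_1=R_2$. Otherwise assume $\sy(\pN_1)<\sy(\pN_2)$. Since $\pN_1$ is not interior to the second rectangle, $\sx(\pN_1)\leqslant\sx(\pW_2)<\sx(\pS)$. Since $\pW_2$ is not interior to the first, $\sy(\pW_2)\geqslant\sy(\pN_1)$. So the interior of $R_1$, and with it $\partial B_1$, lies below $H_2'$. As $H_2'$ meets $V_1$, it is outside $B_1$, and so $B_1$ lies below $H_2'$. But $B_2$ lies above $H_2'$, which contradicts $p_0\in B_1\cap B_2$.
\end{proof}

\begin{lemma}\label{lemma:color_one}
If distinct $R_1,R_2\in\calr$ have the same puncture $\pE$, then no point has color $1$ for both.
\end{lemma}

\begin{proof}
Suppose that $H_1=H_2$. Take a generic $p_0$ near a point far to the left on this leaf, and generic $p_2,p_3$ just above and below a point of the leaf close to $\pE$. They have colors $0,2,3$ for both pinwheels, and Lemma \ref{lemma:unique} applies.

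If $H_1\neq H_2$, some vertical leaf ending at $\pE$ separates them. It is right of both $V_1$ and $V_2$, so it separates the left side of $V_1$ from the left side of $V_2$.
\end{proof}

Let $\Theta\subset\call$ be the set of points $o,o'$ of all $R\in\calr$. It comes from finitely many orbits in $M$, each asymptotic to $\Lambda$ in both directions. These orbits are not closed, so $G$ acts freely on $\Theta$ and on $\calr$. Each of them consists of a compact arc and two tails, which lie in arbitrarily small local stable and unstable manifolds of $\Lambda$. Hence $\Theta$ is closed and discrete in $\call$, and near each $p\in P$ its image lies on the two leaves through $p$.

A \emph{half-box} at $p\in P$ is an open rectangle in $\calg\setminus P$ with $p$ interior to one of its sides, in which the image of $\Theta$ lies on the leaves through $p$. Its lifts to $\call$ are half-boxes at punctures.

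Let $M_0$ be the complement of a thin open tube about $\Lambda$. The boundary of $\widetilde M_0$ consists of one plane $T_c$ for each puncture $c$. Covering $\Lambda$ by finitely many small flow boxes, we see that for a thin enough tube every point of $T_c$ projects into a half-box at $c$. So we can triangulate $M_0$ such that in the universal cover:
\begin{enumerate}
\item[(i)] each simplex projects into a rectangle, chosen equivariantly, that contains at most one point of $\Theta$;
\item[(ii)] each triangle of $T_c$ projects into a half-box at $c$;
\item[(iii)] each vertex projects to a generic point.
\end{enumerate}
We color the vertices by their projections. A vertical and a horizontal leaf that both meet a rectangle cross inside it. So a rectangle with points of colors $1,2,3$ contains $o$, and one with points of colors $0,2,3$ contains both $o$ and $o'$. By (i),
\begin{equation}\label{eqn:no023}
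\text{no simplex of $\widetilde M_0$ has vertices of all three colors $0,2,3$, for any }R\in\calr.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:pinwheel}]
Let $\omega_R(p_0,p_1,p_2,p_3)$ be the sign of the permutation formed by the colors of the $p_i$ if these are distinct, and $0$ otherwise. This is an alternating cocycle on $Z$, since it is pulled back from a top cochain of the $3$-simplex. By Lemma \ref{lemma:unique}, each of the $12$ even and $12$ odd permutations occurs for at most one $R$. Hence $\omega=\sum_{R\in\calr}\omega_R$ is a $G$-invariant cocycle with $|\omega|\leqslant12$.

Attach a collar to $M_0$ to get $M_1$. Choose an equivariant map of sets $\widetilde M_1\to Z$ that agrees with $\pi$ on the vertices of $\widetilde M_0$ and sends each boundary plane to its puncture. Applying $\omega$ to the vertices of lifted singular simplices gives a cocycle on $(M_1,\partial M_1)$ bounded by $12$. By \eqref{eqn:simplicial}, it suffices to show that its value on the fundamental class is $\pm h$.

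The tetrahedra of $M_0$ contribute nothing, by \eqref{eqn:no023}. Cut each triangular prism of the collar into three tetrahedra in the standard way. Two of them have a repeated puncture and contribute nothing. Since $G$ acts freely on $\calr$, the value is, up to one overall sign,
\begin{equation}\label{eqn:unfold}
\sum_{R\in G\backslash\calr}\ \sum_c\ \sum_{\tau\subset T_c}\omega_R(\tau,c),
\end{equation}
where $\tau$ runs over triangles with the boundary orientation.

Fix $R$. We claim that only $c=\pE$ contributes. Turning counterclockwise shows that $\pS$ and $\pN$ have color $1$ and that $\pE$ has color $3$. So $\pS$ and $\pN$ contribute nothing, by \eqref{eqn:no023}. Suppose that $c\notin\{\pS,\pN,\pE\}$ and $\omega_R(\tau,c)\neq0$, and let $U$ be a half-box at $c$ containing $\pi(\tau)$. Each of $V,V',H$ separates two of the four vertices and does not end at $c$, so it meets $U$. Thus $o,o'\in U$. They are on different vertical leaves, so by the definition of a half-box one of them is on a horizontal leaf ending at $c$. This leaf is $H$, a contradiction.

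Let $t_{ijk}$ be the algebraic number of triangles of $T_\pE$ with colors $(i,j,k)$. The contribution of $R$ is $t_{012}$. Let $e_{ij}$ be the $1$-cochain that counts edges with colors $(i,j)$ algebraically. The stabilizer of $\pE$ has finitely many orbits on the vertices of $T_\pE$, and by Lemma \ref{lemma:color_one} each orbit has at most one vertex of color $1$. So $e_{12}$ has finite support on $T_\pE$. Summing its coboundary gives $t_{012}+t_{123}=0$.

It remains to compute $t_{123}$. Call a triangle of $T_\pE$ \emph{special} if its rectangle in (i) contains $o$. There are finitely many special triangles, as $G$ acts freely on $\Theta$. They include all triangles with colors $1,2,3$ and all triangles meeting $\pi^{-1}(o)$. Let $\Delta$ be the sum of the special triangles and their neighbors. By \eqref{eqn:no023}, $t_{123}=e_{23}(\partial\Delta)$.

Each edge of $\partial\Delta$ projects into a rectangle that misses $o$. If this rectangle meets the ray of $H$ from $o$ to $\pE$, it lies right of $V$. If not, it cannot contain both colors $2$ and $3$. In both cases $e_{23}$ of the edge is its algebraic number of downward crossings of the ray. So $-t_{123}$ is the winding number of $\pi(\partial\Delta)$ about $o$. Up to a sign fixed by the orientations, this is the intersection number of $T_\pE$ with the orbit $\pi^{-1}(o)$.

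The plane $T_\pE$ separates $\widetilde M$. The orbit $\pi^{-1}(o)$ lies in the tube bounded by $T_\pE$ in the far future, and in the tube bounded by $T_\pS$ in the far past. So the intersection number is $\pm1$, with the same sign for every $R$, and \eqref{eqn:unfold} equals $\pm h$.
\end{proof}

\subsection{A thick-thin decomposition}

We return to the modular surface. For $0<r\leqslant\frac12$, the \emph{thick part} and the \emph{thin part} of $\Lambda$ are
$$\Lambda^{>r}=\big\{z\in\Lambda:P_z\cap[-r,r]^2=\{(0,0)\}\big\},\qquad \Lambda^{\leqslant r}=\Lambda\setminus\Lambda^{>r}.$$
We will take $r=\varepsilon/\sqrt L$. A point $z\in\Lambda$ is \emph{$\rho$-flanked} if $P_z$ meets both $(-\rho,0)\times(0,\rho)$ and $(-\rho,0)\times(-\rho,0)$. The next lemma shows that most thick points are flanked at a slightly larger scale.

\begin{lemma}\label{lemma:flanked}
There are absolute constants $\rho_0>0$ and $C_1\geqslant1$ such that, for $0<r\leqslant\rho\leqslant\rho_0$, the set of points of $\Lambda^{>r}$ that are not $\rho$-flanked has length at most $C_1/(r\rho)$.
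\end{lemma}

\begin{proof}
Fix a sign, and let $A$ be the set of $z\in\Lambda^{>r}$ such that $P_z$ misses the square $\{-\rho<u<0,\ 0<\pm v<\rho\}$. Put
$$b_s=\exp\begin{pmatrix}0&-s\\ \pm s&0\end{pmatrix},\qquad n_x=\begin{pmatrix}1&x\\0&1\end{pmatrix}.$$
The map $(t,s,x)\mapsto a_tb_sn_x$ is a diffeomorphism near the origin. We claim that, for a small absolute $\kappa>0$, the map
$$A\times[0,\kappa\rho]\times[0,\kappa r]\to T^1\Sigma,\qquad(z,s,x)\mapsto zb_sn_x$$
is injective. Its Jacobian is bounded below and $T^1\Sigma$ has finite volume, so the claim gives $\ell(A)\,r\rho\ll1$, as required.

Suppose that $zb_sn_x=z'b_{s'}n_{x'}$ with $s\geqslant s'$. Then $z'=zk$, where $k=b_sn_{x-x'}b_{-s'}$ is within $O(\kappa r)$ of $b_{s-s'}$. As $z'\in\Lambda$, the point $(k_{12}/k_{22},k_{21}/k_{11})$ is in $P_z$. For small $\kappa$, it differs by less than $r/2$ in each coordinate from $(-\sigma,\pm\sigma)$, where $\sigma\in[0,\rho/2]$ is $\tan(s-s')$ or $\tanh(s-s')$. If $\sigma\geqslant r/2$, the point is in the square that $P_z$ misses. So $\sigma<r/2$, the point is in $[-r,r]^2$, and it is the origin. Thus $k=a_t$ with $t$ small. Then $b_sn_x=a_tb_{s'}n_{x'}$, which forces $t=0$, $s=s'$ and $x=x'$.
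\end{proof}

\section{Estimate of volumes}\label{sec:estimate}

Let $d>1$ be a fundamental discriminant, $\chi=\chi_d$, and let $\mathcal O$ be the ring of integers of $K=\Q(\sqrt d)$. Let $\mathcal M_d$ be the set of matrices
$$m=\begin{pmatrix}-b&-2c\\2a&b\end{pmatrix},\qquad a,b,c\in\Z,\quad b^2-4ac=d.$$
The eigenlines of $m$ for $-\sqrt d$ and $\sqrt d$ give the two roots of $ax^2+bx+c$. Assign to $m$ the geodesic from the first to the second. These geodesics project to the link $\Lambda_d$, and its lifts are in bijection with $\mathcal M_d$. The group $\Gamma$ acts on $\mathcal M_d$ by conjugation.

For $m,m'\in\mathcal M_d$ we have $b\equiv b'\equiv d\pmod 2$, so $\tr(mm')=2d+4n$ for an integer $n$. For $0<|n|\leqslant d/2$, let $Q(n)$ be the number of $\Gamma$-classes of pairs $(m,m')$ with this value of $n$. The bound $Q(n)\leqslant d^{o(1)}$ underlies Linnik's basic lemma (see \cite{ELMV}). We need the correct order of magnitude on average, with no logarithmic loss.

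Put $F(x)=x(x+d)$. For a prime $p$ and $x\in\Z_p$ with $F(x)\neq0$, let $k=k_p(x)$ be the $p$-adic valuation of $F(x)$. If $p\nmid d$ or $p=2$, let
$$f_p(x)=1+\chi(p)+\dots+\chi(p)^k.$$
If $p$ is an odd divisor of $d$, then $k\neq1$, and we let
$$f_p(x)=1\ \text{ if }k=0,\qquad f_p(x)=1+\Big(\frac{F(x)/p^2}{p}\Big)\ \text{ if }k=2,\qquad f_p(x)=2\ \text{ if }k\geqslant3.$$
In all cases $0\leqslant f_p(x)\leqslant k+1$, and both $k$ and $f_p(x)$ are determined by $x$ modulo $p^{k+1}$. Let $f(n)=\prod_pf_p(n)$. The divisor bound gives $f(n)\leqslant d^{o(1)}$ for $0<|n|\leqslant d/2$.

The next proof adapts a parametrization that Gross and Zagier \cite{GZ} used for Heegner points.

\begin{prop}\label{prop:pairs}
For $0<|n|\leqslant d/2$ we have $Q(n)\leqslant4f(n)$.
\end{prop}

\begin{proof}
At the cost of a factor $2$ we count pairs up to $\mathrm{GL}_2(\Z)$. Fix integral representatives of the ideal classes of $K$, prime to $d$. Letting $\sqrt d$ act by $m$ or by $m'$ gives two $\mathcal O$-module structures on $\Z^2$. They are isomorphic to representatives $\fa$ and $\fb$, and the identity of $\Z^2$ becomes a $\Z$-linear isomorphism $\phi:\fa\to\fb$. The triple $(\fa,\fb,\phi)$ determines the class of the pair, and composing $\phi$ with units on either side does not change the class.

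Write $\phi(x)=(\alpha x-\beta\bar x)/\sqrt d$ with $\alpha,\beta\in K$. Computing the determinant of $\phi$ and the trace of $\sqrt d\circ\phi^{-1}\circ\sqrt d\circ\phi$ gives
$$\frac{|\Nm\alpha-\Nm\beta|}{d}=\frac{\Nm\fb}{\Nm\fa},\qquad d+2n=d\,\frac{\Nm\alpha+\Nm\beta}{\Nm\alpha-\Nm\beta}.$$
With $\theta=(d+\sqrt d)/2$ we have $\alpha x=\phi(\theta x)-\bar\theta\phi(x)$ and $\beta\bar x=\phi(\theta x)-\theta\phi(x)$. So $\mathfrak m=\alpha\fa\fb^{-1}$ and $\mathfrak n=\beta\bar\fa\fb^{-1}$ are integral ideals, and
\begin{equation}\label{eqn:norms}
\Nm\mathfrak m=n+d,\qquad\Nm\mathfrak n=|n|,\qquad\Nm(\alpha/\beta)=(n+d)/n.
\end{equation}
There are exactly $\prod_{p\nmid d}f_p(n)$ pairs of integral ideals with these norms.

Let $p$ be an odd divisor of $d$ and $\fp$ the prime above it. If $k_p(n)=2$, then $\alpha/\beta$ is a unit at $\fp$, so its norm is a square modulo $p$. By \eqref{eqn:norms}, there are no triples unless $F(n)/p^2$ is a square modulo $p$. We may therefore assume that $f_p(n)=2$ for all odd $p$ dividing both $n$ and $d$. If instead $p\nmid n$, then $\alpha$ and $\beta$ are units at $\fp$, and $\phi(\Nm\fa)\in\fb$ gives
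\begin{equation}\label{eqn:congruence}
\alpha/\beta\equiv1\pmod\fp.
\end{equation}

Let $w$ be the number of primes dividing both $d$ and $2n$. Then $2^w\leqslant2\prod_{p\mid d}f_p(n)$, so it suffices to show that each $(\mathfrak m,\mathfrak n)$ comes from at most $2^w$ classes. Fix one triple with these ideals, and let $(\fa_1,\fb_1,\phi_1)$ be any such triple. The number $(\alpha_1/\beta_1)/(\alpha/\beta)$ has norm $1$, so it equals $\mu_1/\bar\mu_1$ for some $\mu_1\in K^\times$ by Hilbert's Theorem 90. Since $(\alpha/\beta)=\mathfrak m\mathfrak n^{-1}\bar\fa\fa^{-1}$, the ideal
$$\mathfrak e=\mu_1^{-1}\fa\fa_1^{-1}$$
equals its conjugate. After multiplying $\mu_1$ by a rational number, $\mathfrak e$ is a product of distinct ramified primes. If an odd prime $\fp$ divides $\mathfrak e$, then $\mu_1$ has odd valuation at $\fp$. As $\sqrt d$ is a uniformizer there, $\mu_1/\bar\mu_1\equiv-1\pmod\fp$, and \eqref{eqn:congruence} shows that $p\mid n$. So there are at most $2^w$ possibilities for $\mathfrak e$.

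Suppose that two triples, with indices $1$ and $2$, have the same $\mathfrak e$. Then $\fa_1$ and $\fa_2$ are in the same class, so they are equal and $\zeta=\mu_2/\mu_1$ is a unit. The definition of $\mathfrak m$ then shows that $\fb_1=\fb_2$ and that $\xi=\alpha_2/\alpha_1$ is a unit. Finally $\beta_2/\beta_1=\xi\bar\zeta/\zeta$, so $\phi_2(x)=\xi\zeta^{-1}\phi_1(\zeta x)$. Hence the two triples give the same class.
\end{proof}

We average $f$ by the method of Erd\H os \cite{Er}, as developed by Shiu \cite{Sh} and by Nair and Tenenbaum \cite{NT}. Bourgain, Rudnick and Sarnak \cite{BRS} used such bounds to count close pairs of lattice points on spheres. We give the proof because $f(n)$ is not a multiplicative function of $F(n)$.

\begin{prop}\label{prop:sieve}
For $d^{1/4}\leqslant N\leqslant d/2$ we have
$$\sum_{0<|n|\leqslant N}f(n)\ll N\,\eta_d^2\,L(1,\chi)^2.$$
\end{prop}

\begin{proof}
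We may assume that $d$ is large. Put $\Pi=\exp\sum_{p\leqslant d}\chi(p)/p$. The Euler product gives $\Pi\asymp L(1+1/\log d,\chi)$. By \cite[Theorem 11.4]{MV}, on the interval $[1,1+1/\log d]$ the function $L'/L(s,\chi)$ is either $O(\log d)$, or $1/(s-\beta)+O(\log d)$ for a real zero $\beta\in(0,1)$. Integration gives $\Pi\ll\eta_dL(1,\chi)$. So it suffices to bound the sum by $O(N\Pi^2)$. Note that $\Pi\gg1/\log d$.

We start with the local averages
$$E_p(\sigma)=\int_{\Z_p}f_p(x)\,p^{\sigma k_p(x)}\,dx,\qquad0\leqslant\sigma\leqslant\tfrac1{10}.$$
The set $\{k_p\geqslant j\}$ has measure at most $2p^{-\lceil j/2\rceil}$, and exactly $2p^{-j}$ if $p\nmid d$ and $j\geqslant1$. For $p\nmid d$ this gives $E_p(\sigma)=1-\frac2p+\frac2p(1+\chi(p))p^\sigma+O(p^{-3/2})$. For odd $p\mid d$ we also use $\sum_{y\bmod p}\big(\frac{y(y+d/p)}p\big)=-1$, and get $E_p(\sigma)=1-\frac1p+\frac1pp^{2\sigma}+O(p^{-3/2})$. So for every $p$,
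\begin{equation}\label{eqn:local}
E_p(\sigma)=1+\frac{2\chi(p)}p+O\Big(\frac{p^{2\sigma}-1}p+p^{-3/2}\Big).
\end{equation}

Let $Y=d^{1/100}$, so that $Y<|F(n)|\leqslant Y^{200}$, and let $y_j=Y^{1/j}$. List the prime powers exactly dividing $F(n)$ in increasing order of the primes. Let $a$ be the longest initial product that is at most $Y$, and let $q$ be the next prime. We say that $n$ has \emph{type} $1$ if $q>y_2$, and type $j\geqslant2$ if $y_{j+1}<q\leqslant y_j$.

We discard two sets of integers $n$. If $q\leqslant Y^{1/8}$ and $a\leqslant Y^{1/2}$, then a power of $q$ exceeding $Y^{1/2}$ divides $F(n)$. This holds for $O(NY^{-1/4})$ integers $n$ for each $q$, hence for $O(NY^{-1/8})$ in all. If $q\leqslant C_0:=e^{4000}$, then some prime at most $C_0$ has a power exceeding $Y^{1/C_0}$ that divides $F(n)$. This holds for $O(NY^{-1/(2C_0)})$ integers $n$. Since $f(n)\leqslant d^{o(1)}$, both sets contribute $O(N\Pi^2)$.

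Consider the remaining $n$ of type $j$. If there are any, then $\sigma:=400/\log y_j$ is at most $\frac1{10}$. For $j\geqslant8$ we have $a^\sigma>Y^{\sigma/2}=e^{200j}$, so $e^{-200j}a^\sigma\gg1$ for every $j$. All prime factors of $a$ are at most $y_j$. All prime factors of $F(n)/a$ exceed $y_{j+1}$, so there are at most $200(j+1)$ of them, counted with multiplicity. Hence
\begin{equation}\label{eqn:majorant}
f(n)\ll(2/e)^{200j}\,a^\sigma\prod_{p\mid a}f_p(n).
\end{equation}
The right side depends only on $j$, on $a$ and on the class of $n$ modulo $a^2$.

Let $\nu_p\in\{1,2\}$ be the number of roots of $F$ modulo $p$. We have $N/a^2\geqslant Y^{20}$. So by the upper bound sieve \cite[Theorem 2.2]{HR}, the number of $|n|\leqslant N$ in a given class modulo $a^2$ such that $F(n)$ has no prime factor $p\leqslant y_{j+1}$ with $p\nmid a$ is
$$\ll\frac N{a^2}\prod_{2<p\leqslant y_{j+1},\ p\nmid a}\Big(1-\frac{\nu_p}p\Big)\ll\frac N{a^2}\prod_{2<p\leqslant y_j,\ p\nmid a}\Big(1-\frac{\nu_p}p\Big).$$
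The second step uses $y_j\leqslant y_{j+1}^2$. Note that $1-\nu_p/p$ is the contribution of $\{k_p=0\}$ to $E_p(\sigma)$. Now sum \eqref{eqn:majorant} over the classes modulo $a^2$ for which $a$ exactly divides $F(n)$, and then over $a$. By the Chinese remainder theorem, type $j$ contributes
$$\ll(2/e)^{200j}\,N\,(1+E_2(\sigma))\prod_{2<p\leqslant y_j}E_p(\sigma).$$
For $p\leqslant y_j$ we have $p^{2\sigma}-1\ll\log p/\log y_j$. By \eqref{eqn:local} and Mertens' estimates,
$$(1+E_2(\sigma))\prod_{2<p\leqslant y_j}E_p(\sigma)\ll\exp\sum_{p\leqslant y_j}\frac{2\chi(p)}p\ll j^2\,\Pi^2.$$
The series $\sum_jj^2(2/e)^{200j}$ converges, and the proposition follows.
\end{proof}

We can now treat the two parts of the decomposition. The first estimate holds for every modular link.

\begin{thm}[Thick part]\label{thm:thick}
There is an absolute constant $C_2$ with the following property. Let $0<\varepsilon\leqslant\frac12$, let $\Lambda$ be a modular link of length $L\geqslant C_2\varepsilon^{-80}$, and let $r=\varepsilon/\sqrt L$. If $\ell(\Lambda^{>r})\geqslant L/2$, then
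\begin{equation}\label{eqn:thick}
\Vol(\Lambda)\gg\frac L{\log(1/\varepsilon)}.
\end{equation}
\end{thm}

\begin{proof}
Put $\rho=4C_1/(rL)$ and $T=\log(\rho/r)=\log(4C_1/\varepsilon^2)$. For large $C_2$ we have $\rho\leqslant\rho_0$ and $r\rho e^{40T}<1$. Call a point of $\Lambda$ \emph{good} if it is thick and $\rho$-flanked. By Lemma \ref{lemma:flanked}, the good points have total length at least $L/4$.

For $z\in\Lambda$, consider the set of $t\in[0,40T]$ such that $za_t$ is good. Its measure is at most $40T$, and at least $10T$ on average over $z$. So it exceeds $5T$ for a set of $z$ of length at least $L/8$. Fix such a $z$. Reducing modulo $T$, we find good times $t_1<\dots<t_6$ in $[0,40T]$ with $t_{i+1}-t_i\geqslant T$.

A point $(u,v)\in P_z$ with $u<0$ is a \emph{record} if the open rectangle with opposite corners $(0,0)$ and $(u,v)$ misses $P_z$. It is \emph{upper} or \emph{lower} according to the sign of $v$. Order the records by $|u|$. Among records of one kind, $|v|$ decreases in this order. For any point of $P_z$ with $u<0$, the closed rectangle it spans with the origin contains a record.

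Let $i\in\{1,3,5\}$. Since $za_{t_{i+1}}$ is flanked, \eqref{eqn:scaling} gives records of both kinds with
$$|u|<\rho e^{t_{i+1}},\qquad|v|<\rho e^{-t_{i+1}}\leqslant re^{-t_i}.$$
Since $za_{t_i}$ is thick, they satisfy $|u|>re^{t_i}$. Choose a lower record for $i=1$, an upper record for $i=3$ and a lower record for $i=5$. They occur in this order. They lie in the box $[-\rho e^{40T},0]\times[-r,r]$, which is a compact subset of $\{|uv|<1\}$ and so contains finitely many points of $P_z$.

Let $\pS$ be the last lower record before the chosen upper one, and $\pW$ the first lower record after it. Let $\pN$ be the last upper record before $\pW$, and $\pE$ the origin. Then
$$[u(\pW),0]\times[v(\pS),v(\pN)]$$
lies in the box. Any further point of $P_z$ in this rectangle would give a lower record between $\pS$ and $\pW$, or an upper record between $\pN$ and $\pW$. Hence the rectangle is a pinwheel, and its width $|u(\pW)|$ lies in $[r,\rho e^{40T}]$.

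By \eqref{eqn:scaling}, the width of a given pinwheel is multiplied by $e^{-t}$ when the base vector flows for time $t$ along the geodesic $\pE$. So each $\Gamma$-class of pinwheels arises from a set of $z$ of length at most $\log(\rho e^{40T}/r)=41T$. There are therefore at least $L/(328T)$ classes, and \eqref{eqn:thick} follows from Proposition \ref{prop:pinwheel}.
\end{proof}

\begin{thm}[Thin part]\label{thm:thin}
There is an absolute constant $C_3\geqslant1$ such that, for $0<r\leqslant\frac12$,
\begin{equation}\label{eqn:thin}
\ell(\Lambda_d^{\leqslant r})\leqslant C_3\big(r^2\eta_d^2\,\ell(\Lambda_d)^2+d^{1/3}\big).
\end{equation}
\end{thm}

\begin{proof}
Let $z=\Gamma g$ be thin, with $g$ tangent to the geodesic of $m\in\mathcal M_d$. Some other $m'\in\mathcal M_d$ has coordinates $(u,v)\in[-r,r]^2$, and $uv\neq0$. Put $D=\mathrm{diag}(\sqrt d,-\sqrt d)$ and $k=\left(\begin{smallmatrix}1&u\\v&1\end{smallmatrix}\right)$. Then $g^{-1}mg=D$ and $g^{-1}m'g=kDk^{-1}$, so
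$$\tr(mm')=2d\,\frac{1+uv}{1-uv},\qquad n=\frac{d\,uv}{1-uv}.$$
Thus $0<|n|\leqslant2d|uv|\leqslant N$, where $N=2dr^2\leqslant d/2$. By \eqref{eqn:scaling}, the coordinates of $m'$ stay in $[-r,r]^2$ for a time $\log(r^2/|uv|)\leqslant\log(N/|n|)$. Summing over the classes of pairs and using Proposition \ref{prop:pairs}, we get
$$\ell(\Lambda_d^{\leqslant r})\leqslant\sum_{0<|n|\leqslant N}Q(n)\log\frac N{|n|}\leqslant4\int_0^N\sum_{0<|n|\leqslant x}f(n)\,\frac{dx}x.$$
The range $x\leqslant d^{1/4}$ contributes $O(d^{1/3})$ by the divisor bound. The rest contributes $O(N\eta_d^2L(1,\chi)^2)$ by Proposition \ref{prop:sieve}. Now \eqref{eqn:class_number} gives \eqref{eqn:thin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sublink}]
By Siegel's theorem \cite[\S11.2]{MV}, $L(1,\chi)=d^{o(1)}$ and $\eta_d=d^{o(1)}$. Put
$$L=\ell(\Lambda),\qquad\varepsilon=\frac{\vartheta}{2\sqrt{C_3}\,\eta_d},\qquad r=\frac{\varepsilon}{\sqrt L}.$$
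Since $\vartheta\geqslant d^{-1/200}$, we have $L\geqslant d^{99/200-o(1)}$ and $\varepsilon^{-80}\leqslant d^{2/5+o(1)}$. So $L\geqslant C_2\varepsilon^{-80}$ and $C_3d^{1/3}\leqslant L/4$ for large $d$. The thin part of $\Lambda$ is contained in that of $\Lambda_d$, and \eqref{eqn:thin} gives
$$\ell(\Lambda^{\leqslant r})\leqslant C_3\,\frac{\varepsilon^2}L\,\eta_d^2\,\frac{L^2}{\vartheta^2}+C_3d^{1/3}\leqslant\frac L2.$$
Hence \eqref{eqn:thick} holds. This proves the theorem, because $\log(1/\varepsilon)\ll\log(2\eta_d/\vartheta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lower}]
Theorem \ref{thm:sublink} with $\vartheta=1$ gives
$$\Vol(\Lambda_d)\gg\frac{\ell(\Lambda_d)}{\log(2\eta_d)}$$
for large $d$. It then holds for all $d$, since every $\Vol(\Lambda_d)$ is positive. This settles the case where $\eta_d$ is bounded. By Landau's theorem \cite[Corollary 11.9]{MV}, there is an absolute constant $\eta_0$ such that any two discriminants $d<d'$ with $\eta_d,\eta_{d'}>\eta_0$ satisfy $d'>d^2$. We take the $d_j$ to be the discriminants with $\eta_d>\eta_0$. Finally, Siegel's theorem gives $\log(2\eta_d)=o(\log d)$ and $\ell(\Lambda_d)=d^{1/2+o(1)}$, which proves the last statement.
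\end{proof}

\end{document}
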